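\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The Lipschitz Constant of Perturbed Anonymous Games by Counting Fair Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peretz, Schreiber and Schulte-Geers described the worst-case Lipschitz constant $\lambda(n,k,\delta)$ of an $n$-player $k$-action $\delta$-perturbed anonymous game through a random walk, and found its sharp asymptotics as $n\delta/k\to\infty$. We give a short elementary proof of these results. For $k\geq 3$, and for $k=2$ with $n$ even, $\lambda(n,k,\delta)/(1-\delta)$ is an average of central binomial probabilities over a random number of fair coins, so a single estimate gives the asymptotics in all cases. The proof dispenses with the coupling, the reflection principle and the normal approximation of Poisson Binomial distributions.
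\end{abstract}

\section{Introduction}
A game has a small Lipschitz constant when nobody can move an opponent's payoff by much. Such games have approximate Nash equilibria in pure strategies \cite{AS}. An anonymous game need not have this property, however many players it has: a payoff may depend on the parity of a head count. The property appears once every player, with a small probability $\delta$, acts uniformly at random.

Goldberg and Turchetta \cite{GT} and Cheng, Diakonikolas and Stewart \cite{CDS} bounded the Lipschitz constant of the perturbed game in their work on computing approximate equilibria. Peretz, Schreiber and Schulte-Geers \cite{PSS} determined its worst-case value: exactly for $k\geq3$ actions (Theorem~\ref{thm:three}), exactly for two actions and an even number of players, with close bounds for an odd number (Theorem~\ref{thm:two}), and asymptotically in all cases (Theorem~\ref{thm:main}). We reprove all three theorems.

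The proof in \cite{PSS} has two substantial parts. For $k\geq 3$, it builds a recursive coupling of two count vectors, identifies the meeting time with a first passage time, and applies the reflection principle. For the asymptotics, it quotes Platonov's uniform local limit theorem for Poisson Binomial distributions \cite[Eq.~(25)]{Pitman}. That theorem covers random walks of rate $r\leq\frac12$, and further arguments are needed for $r=1$ and for $\frac12<r<1$.

We replace both parts by counting fair coins. Suppose that one player switches from action 1 to action 2. Any other player whose random action falls in $\{1,2\}$ is a fair coin. Among $j$ fair coins, the switch changes an expected payoff by at most
\[
\beta_j=2^{-j}\binom{j}{\lfloor j/2\rfloor}.
\]
Averaging over the number of coins already gives the exact answer for $k\geq3$. The answer for $k=2$ and $n$ even is an average of the same numbers, with the coins coming in pairs. Theorem~\ref{thm:main} then follows from Stirling's formula and Chebyshev's inequality.

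The tools are not new. Conditioning on hidden fair coins is McDonald's extraction of the Bernoulli part \cite{McDonald}. Its closest use to ours is in differential privacy, where the perturbation is known as randomised response: see the privacy blanket of Balle et al.~\cite{BBGN} and the clone reductions of Feldman, McMillan and Talwar \cite{FMT1}, \cite[Theorem~7.4]{FMT2}. The identity in Lemma~\ref{lem:coins}(a) appears in Mattner and Roos \cite[Section~2]{MR}. From \cite{PSS} we keep the reduction \eqref{eq:reduction}, the extremal profiles, and, in shortened form, the treatment of $k=2$ by unimodality and the Cauchy--Schwarz inequality. Splitting a sum into halves in that way is also the basis of the balancing lemma of Ju\v{s}kevi\v{c}ius and Kurauskas \cite{JK}; for a Fourier approach see Singhal \cite{Singhal}. Finally, an averaging like Lemma~\ref{lem:average} is used in \cite{PSS} for $\frac12<r<1$, on top of the local limit theorem. Our contribution is to observe that, once both answers are written as averages of the $\beta_j$, these elementary steps suffice for the whole proof.

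\section{Definitions and results}
\subsection{Lipschitz constant}
Write $[k]=\{1,\ldots,k\}$. A game with $n$ players and $k$ actions is given by a payoff map $g\colon[k]^n\to[0,1]^n$. Its Lipschitz constant $\lambda(g)$ is the largest value of $|g_i(a)-g_i(b)|$, over all players $i$ and all profiles $a,b$ that differ only in the action of one player other than $i$.

\subsection{Perturbation}
Let $0<\delta<1$. Given a profile $a$, the random profile $a^\delta$ is formed as follows. Independently of the others, each player $i$ keeps $a_i$ with probability $1-\delta$, and otherwise replaces it by a uniform draw from $[k]$. The perturbed game is $g^\delta(a)=E[g(a^\delta)]$.

\subsection{Anonymous games}
Let $e_1,\ldots,e_k$ be the standard basis of $\mathbb Z^k$. The count vector of a list of actions $a$ is $N(a)=\sum_i e_{a_i}$. A game is \emph{anonymous} if each $g_i(a)$ is determined by $a_i$ and by the count vector $N(a_{-i})$ of the opponents of $i$.

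\subsection{Symmetric random walk on the integers}
For $0<r\leq1$ and $j\geq0$, let $S^r_j$ be a sum of $j$ independent steps, each equal to $+1$, $-1$ or $0$ with respective probabilities $r/2$, $r/2$ and $1-r$.

\subsection{The results}
Let $\lambda(n,k,\delta)$ be the maximum of $\lambda(g^\delta)$ over the anonymous games $g$ with $n\geq 2$ players and $k$ actions. The following theorems are due to Peretz, Schreiber and Schulte-Geers \cite{PSS}.

\begin{thm}\label{thm:three}
If $n\geq2$, $k\geq3$ and $0<\delta<1$, then
\[
\lambda(n,k,\delta)=(1-\delta)\,P\bigl(S^{2\delta/k}_{n-2}\in\{0,1\}\bigr).
\]
\end{thm}

\begin{thm}\label{thm:two}
Let $0<\delta<1$ and write $\lambda_n=\lambda(n,2,\delta)$. For every integer $\ell\geq1$,
\[
\lambda_{2\ell}=(1-\delta)\,P\bigl(S^{\delta(1-\delta/2)}_{\ell-1}=0\bigr)
\quad\text{and}\quad
\lambda_{2\ell+2}\leq\lambda_{2\ell+1}\leq\sqrt{\lambda_{2\ell}\lambda_{2\ell+2}}.
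\]
\end{thm}

\begin{thm}\label{thm:main}
Let $n$, $k$ and $\delta$ vary in any way such that $n\delta/k\to\infty$. Then
\[
\frac{\lambda(n,k,\delta)}{1-\delta}
=\Bigl(1+\mathcal O\bigl(\sqrt{k/(n\delta)}\,\bigr)\Bigr)\times
\begin{cases}
(\pi n\delta/k)^{-1/2}&\text{if }k\geq3,\\[2pt]
\bigl(\pi n\delta(1-\delta/2)\bigr)^{-1/2}&\text{if }k=2.
\end{cases}
\]
\end{thm}

All implied constants in this paper are absolute. In \cite{PSS}, Theorem~\ref{thm:main} is stated as a limit, and the error term above is implicit in its proof.

\section{Preliminaries}
\subsection{The Poisson Binomial distribution}
For an integer-valued random variable $X$, put $Q(X)=\max_t P(X=t)$. In particular, $Q(B)=\beta_j$ when $B\sim\mathrm{Binomial}(j,\frac12)$. The next lemma is a standard consequence of unimodality, which we prove along the way.

\begin{lem}\label{lem:shift}
If $X$ is a finite sum of independent Bernoulli variables, then
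\[
\max_{h\colon\mathbb Z\to[0,1]}E[h(X+1)-h(X)]=Q(X).
\]
\end{lem}
\begin{proof}
Let $d(s)=P(X=s-1)-P(X=s)$. We claim that there is a $t$ with $d(s)\leq0$ for $s\leq t$ and $d(s)\geq0$ for $s>t$. For the empty sum, take $t=0$. Adding an independent $\mathrm{Bernoulli}(p)$ variable turns $d(s)$ into $(1-p)d(s)+p\,d(s-1)$. This is nonpositive for $s\leq t$ and nonnegative for $s>t+1$, so either $t$ or $t+1$ works for the new sum. The claim follows, and gives
\[
E[h(X+1)-h(X)]=\sum_s h(s)d(s)\leq\sum_{s>t}d(s)=P(X=t)\leq Q(X).
\]
Conversely, for any integer $v$, the indicator of $\{s>v\}$ yields $P(X=v)$.
\end{proof}

\subsection{A random number of fair coins}
The probabilities in Theorems~\ref{thm:three} and~\ref{thm:two} have a common form.

\begin{lem}\label{lem:coins}
\textup{(a)} If $K\sim\mathrm{Binomial}(j,r)$, then $P(S^r_j\in\{0,1\})=E[\beta_K]$.

\noindent
\textup{(b)} If $r\leq\frac12$ and $K/2\sim\mathrm{Binomial}(j,2r)$, then $P(S^r_j=0)=E[\beta_K]$.
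\end{lem}
\begin{proof}
We generate the walk from independent fair coins with values in $\{0,1\}$. Let $K$ be the number of coins tossed and $B$ their sum, so that $B\sim\mathrm{Binomial}(K,\frac12)$ given $K$.

(a) At each step, with probability $r$, toss one coin $\xi$ and move by $2\xi-1$. Then $S^r_j=2B-K$, which lies in $\{0,1\}$ exactly when $B=\lceil K/2\rceil$.

(b) At each step, with probability $2r$, toss two coins $\xi,\xi'$ and move by $\xi+\xi'-1$. Then $S^r_j=B-K/2$, which vanishes exactly when $B=K/2$.
\end{proof}

In both cases the variance of $K$ is at most twice its mean, and this is all that the asymptotics require.

\begin{lem}\label{lem:average}
If $K$ takes values in $\{0,1,2,\ldots\}$, with mean $\mu\geq1$ and variance at most $2\mu$, then $E[\beta_K]=\sqrt{2/(\pi\mu)}+\mathcal O(1/\mu)$.
\end{lem}
\begin{proof}
Stirling's formula gives $\beta_j=\sqrt{2/(\pi j)}+\mathcal O(j^{-3/2})$ for $j\geq1$, and the derivative of $x^{-1/2}$ is $\mathcal O(\mu^{-3/2})$ on $[\mu/2,\infty)$. Hence $\bigl|\beta_K-\sqrt{2/(\pi\mu)}\bigr|$, which never exceeds 1, is $\mathcal O\bigl((1+|K-\mu|)\mu^{-3/2}\bigr)$ when $K\geq\mu/2$. Now take expectations, using $E|K-\mu|\leq\sqrt{2\mu}$ and Chebyshev's bound $P(K<\mu/2)\leq8/\mu$.
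\end{proof}

\section{Proofs}
Consider the effect on player $i$ of a change of action by one opponent. Name the two actions 1 and 2, with 1 the weakly better one for $i$. After averaging over her own perturbed action, the payoff of $i$ is a function $f\colon\mathbb Z^k\to[0,1]$ of the count vector of her opponents. Every such $f$ occurs, because paying each player $f$ of her opponents' count vector defines an anonymous game. The change moves probability $1-\delta$ from action 1 to action 2. So, writing $a$ for the profile of the remaining $m=n-2$ players and $N=N(a^\delta)$,
\begin{equation}\label{eq:reduction}
\frac{\lambda(n,k,\delta)}{1-\delta}=\max_{a\in[k]^m}\ \max_{f\colon\mathbb Z^k\to[0,1]}E[f(N+e_1)-f(N+e_2)].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:three}}
Let $r=2\delta/k$, and fix $a$ and $f$. Call one of the $m$ players a \emph{coin} if she makes a uniform draw and it falls in $\{1,2\}$. Whatever $a$ is, the number of coins is $K\sim\mathrm{Binomial}(m,r)$.

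Condition on the set of coins and on the realised actions of all the other players. Then $N=y+Be_1+(K-B)e_2$, where $y$ and $K$ are fixed and $B\sim\mathrm{Binomial}(K,\frac12)$. With $h(s)=f\bigl(y+se_1+(K+1-s)e_2\bigr)$,
\[
f(N+e_1)-f(N+e_2)=h(B+1)-h(B).
\]
By Lemma~\ref{lem:shift}, the conditional expectation of this difference is at most $\beta_K$. Therefore, by Lemma~\ref{lem:coins}(a),
\[
E[f(N+e_1)-f(N+e_2)]\leq E[\beta_K]=P(S^r_m\in\{0,1\}).
\]
Equality holds when $a=(3,\ldots,3)$ and $f$ is the indicator of $\{x_1>x_2\}$. Indeed, in that case $N_1-N_2\sim S^r_m$, and $f(N+e_1)-f(N+e_2)$ is the indicator of $N_1-N_2\in\{0,1\}$. The theorem follows from \eqref{eq:reduction}.\qed

\subsection{Proof of Theorem~\ref{thm:two}}
Let $r=\delta(1-\delta/2)$ and $u_j=P(S^r_j=0)$. Let $X_i$ be the indicator of $a_i^\delta=1$, a Bernoulli variable with parameter $\delta/2$ or $1-\delta/2$, and let $X=X_1+\cdots+X_m$. Then $N=(X,m-X)$, so Lemma~\ref{lem:shift}, with $h(s)=f(s,m+1-s)$, turns \eqref{eq:reduction} into $\lambda_{m+2}=(1-\delta)\max_aQ(X)$. The theorem thus follows from the cases $m=2\ell-2$ and $m=2\ell-1$ of
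\begin{equation}\label{eq:sandwich}
u_{\lceil m/2\rceil}\leq\max_aQ(X)\leq\sqrt{u_{\lfloor m/2\rfloor}u_{\lceil m/2\rceil}}.
\end{equation}

For either value of $a_i$, the difference of two independent copies of $X_i$ is distributed as a step of $S^r$. So if $Y$ is a sum of any $j$ of the $X_i$, and $Y'$ is an independent copy of $Y$, then $\sum_sP(Y=s)^2=P(Y-Y'=0)=u_j$. Split $X=Y+Z$ into sums of $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ terms. The Cauchy--Schwarz inequality gives the upper bound:
\[
P(X=t)=\sum_sP(Y=s)P(Z=t-s)\leq\sqrt{u_{\lfloor m/2\rfloor}u_{\lceil m/2\rceil}}.
\]

For the lower bound, let $j=\lceil m/2\rceil$ and take the profile $(1,2,\ldots,1,2)$ of length $2j$. Now $1-X_{2i}$ is an independent copy of $X_{2i-1}$, so $P(X_1+\cdots+X_{2j}=j)=u_j$. If $m$ is odd, drop the last player. This cannot decrease $Q$, since each point probability of $X+X_{2j}$ is an average of point probabilities of $X$.\qed

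\subsection{Proof of Theorem~\ref{thm:main}}
For $k\geq3$, Theorem~\ref{thm:three} and Lemma~\ref{lem:coins}(a) give $\lambda(n,k,\delta)/(1-\delta)=E[\beta_K]$, where $K$ has mean
\[
\mu=2m\delta/k=2n\delta/k+\mathcal O(1).
\]
For $k=2$, the rate $r=\delta(1-\delta/2)$ lies in $[\delta/2,\frac12]$. By \eqref{eq:sandwich}, the ratio $\lambda(n,2,\delta)/(1-\delta)$ lies between the values of $u_j$ at $j=\lceil m/2\rceil$ and $j=\lfloor m/2\rfloor$. By Lemma~\ref{lem:coins}(b), each of these is of the form $E[\beta_K]$, where $K$ has mean
\[
\mu=4jr=2n\delta(1-\delta/2)+\mathcal O(1).
\]
In both cases $\mu$ is of order $n\delta/k$ and the variance of $K$ is at most $2\mu$. Lemma~\ref{lem:average} gives $E[\beta_K]=\bigl(1+\mathcal O(\mu^{-1/2})\bigr)\sqrt{2/(\pi\mu)}$, and substituting for $\mu$ completes the proof.\qed

\end{document}
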